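\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\herm}{{\sf H}}
\newcommand{\av}{\bm a}
\newcommand{\gv}{\bm g}
\newcommand{\qv}{\bm q}
\newcommand{\rv}{\bm r}
\newcommand{\sv}{\bm s}
\newcommand{\uv}{\bm u}
\newcommand{\vv}{\bm v}
\newcommand{\wv}{\bm w}
\newcommand{\xv}{\bm x}
\newcommand{\yv}{\bm y}
\newcommand{\zv}{\bm z}
\newcommand{\betav}{\bm\beta}
\newcommand{\nuv}{\bm\nu}
\newcommand{\zerov}{\bm 0}
\newcommand{\onev}{\bm 1}
\newcommand{\Cm}{\bm C}
\newcommand{\Dm}{\bm D}
\newcommand{\Gm}{\bm G}
\newcommand{\Id}{\bm I}
\newcommand{\Jv}{\bm J}
\newcommand{\Pm}{\bm P}
\newcommand{\Rm}{\bm R}
\newcommand{\Lambdam}{\bm\Lambda}

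\begin{document}

\title{A Short Derivation of Optimal\\ Large Scale Fading Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large Scale Fading Decoding (LSFD) combines the outputs of several massive
MIMO base stations with weights that depend only on slow fading. Adhikary,
Ashikhmin and Marzetta found the optimal weights, and the resulting SINR, for
a finite number of antennas. Their proof and later ones split the decoder
output into several kinds of interference and evaluate each kind user by user.

We give a proof with no such splitting. Once the data symbols are fixed, the
pilot and data samples at an antenna are jointly Gaussian. Matched filtering
is then a sample covariance and zero-forcing is a least squares regression, so
one mean and one variance describe each receiver. The optimal LSFD theorem and
its decentralized version follow in a few lines. We also prove convergence of
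the accompanying power control algorithm directly, with a geometric rate.
\end{abstract}

\section{Introduction}

Reuse of pilots in different cells limits the rates of a massive MIMO network
even when the number $M$ of antennas at a base station (BS) is very large
\cite{marzetta}. LSFD, introduced in \cite{am}, \cite{aml}, counters this
effect with a receiver of two stages. Each BS first applies an
$M$-dimensional receiver built from its own channel estimates. A controller
then takes a linear combination of the outputs that belong to one pilot.

The main result of Adhikary, Ashikhmin and Marzetta \cite{aam} is a closed
form for the best combination and for its SINR at finite $M$. It is Theorem~3
of \cite{aam} for matched filtering and Theorem~5 for zero-forcing. The last
step of the proof, the maximization of a Rayleigh quotient, is classical. The
work lies in showing that the SINR of the physical system is that particular
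quotient. This is done in Theorems 2 and 4 of \cite{aam}, the first of which
goes back to \cite{aml}. There every channel is written as an MMSE estimate
plus an error, and the estimates of users with a common pilot are related to
each other. The output is then divided into groups of uncorrelated terms,
whose powers are computed separately and added.

Later works generalize the result and keep this user by user accounting. A
cell-free version appears in \cite{nayebi}. Van Chien, Moll\'en and
Bj\"ornson \cite{chien} allow correlated fading. They use five groups of
terms and four interference matrices, followed by a computation of Gaussian
moments. The most compact treatment of matched filtering known to us, and the
closest to ours, is due to Neumann, Wiese, Joham and Utschick \cite{neumann}.
They consider all receivers that are bilinear in the pilot and data
observations. After evaluating the contribution of each user to the SINR, they
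obtain a formula in which the covariances of these two observations appear as
factors. Zero-forcing is not bilinear and is outside that formula.

In this paper we condition on the data symbols before computing anything.
All users and the noise then merge into one Gaussian sample per antenna, and
the useful signal together with all pilot contamination is the covariance of
this sample with a pilot sample. It remains to find the variance with which
the receiver estimates this covariance. For matched filtering this takes one
scalar fourth moment, and for zero-forcing one scalar inverse moment. The
proof uses no individual channel estimation errors and no classification of
interference. The product form of the noise term, which the earlier proofs
reach after summation, is present from the start. Conditional Gaussianity of a
Rayleigh channel output is a familiar tool in noncoherent communication
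\cite{mh}, and the two moments are classical \cite{reed}, \cite{tv}. Our
contribution is their use to shorten the analysis of LSFD.

Theorem~\ref{thm:main} below contains Theorems 2--5 of \cite{aam}. For
completeness we also prove the two remaining theorems of that paper, on
decentralized LSFD and on power control, as Theorems~\ref{thm:dec} and
\ref{thm:power}. The power control proof in \cite{aam} verifies the axioms of
\cite{yates}, deduces two-sided scalability \cite{sung}, and quotes a
convergence theorem from \cite{rasti}. We use one derivative bound and
Banach's fixed point theorem. The ideas in this part are known. Minimization
over receivers is used in \cite{yates}, \cite{ulukus} and, for SINRs of the
present type, in \cite{miretti}. Contraction in logarithmic coordinates is
used in \cite{nuzman}, \cite{feyz}, \cite{piotrowski}.

{\em Notation:} Vectors and matrices are set in bold, and $\herm$ marks the
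conjugate transpose. Inequalities, logarithms and exponentials of vectors are
taken entrywise. We write $\bm A\preceq\bm B$ if $\bm B-\bm A$ is positive
semidefinite, and $\Var x=\EE|x-\EE x|^2$.

\section{System Model}

The model is that of \cite{aam}. There are $L$ cells, each with one BS of $M$
antennas and $K$ single antenna users. User $k$ of cell $l$ is called user
$(k,l)$. Its channel to BS $j$ is
\[
\gv_{jkl}\sim\CN(\zerov,\beta_{jkl}\Id_M),
\]
where the {\em large scale fading coefficients} $\beta_{jkl}>0$ are arbitrary
fixed numbers. This user has training power $p_{kl}>0$ and data power
$q_{kl}\ge0$, and sends a symbol $s_{kl}$ with mean zero and variance one. All
channels, symbols and noise vectors are mutually independent. The indices
$k,m$ run from $1$ to $K$, and $j,l,n$ from $1$ to $L$.

\section{Time Division Protocol}

The cells share $K$ orthonormal pilots, and user $(k,l)$ sends pilot $k$.
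Correlation with pilot $m$ and reception of the data give BS $j$ the vectors
\begin{equation}\label{eq:obs}
\rv_{jm}=\sum_n\sqrt{p_{mn}}\,\gv_{jmn}+\bar\zv_{jm},
\qquad
\yv_j=\sum_{m,n}\sqrt{q_{mn}}\,s_{mn}\,\gv_{jmn}+\zv_j ,
\end{equation}
where each noise vector is $\CN(\zerov,\Id_M)$. The MMSE estimate of
$\gv_{jkj}$ is $\hat\gv_{jkj}=\eta_{jk}\rv_{jk}$, with
\[
\eta_{jk}=\frac{\beta_{jkj}\sqrt{p_{kj}}}{\rho_{jk}},
\qquad
\rho_{jk}=1+\sum_n\beta_{jkn}p_{kn}.
\]
Put $\hat\Gm_j=[\hat\gv_{j1j},\ldots,\hat\gv_{jKj}]$ and
$\Rm_j=[\rv_{j1},\ldots,\rv_{jK}]$. The $k^{\rm th}$ output $\tilde s_{jk}$ of
BS $j$ is $\hat\gv_{jkj}^\herm\yv_j$ for matched filtering (MF), and
$[(\hat\Gm_j^\herm\hat\Gm_j)^{-1}\hat\Gm_j^\herm\yv_j]_k$ for zero-forcing
(ZF). For ZF we assume $M>K$, as in \cite{aam}.

Since $\hat\Gm_j=\Rm_j\diag(\eta_{j1},\ldots,\eta_{jK})$, we have
$\tilde s_{jk}=d_{jk}u_{jk}$, where
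\begin{align}
\text{MF:}\quad u_{jk}&=\tfrac1M\,\rv_{jk}^\herm\yv_j,
 & d_{jk}&=M\eta_{jk},\label{eq:mf}\\
\text{ZF:}\quad u_{jk}&=\rho_{jk}
 \big[(\Rm_j^\herm\Rm_j)^{-1}\Rm_j^\herm\yv_j\big]_k,
 & d_{jk}&=(\eta_{jk}\rho_{jk})^{-1}.\label{eq:zf}
\end{align}
The factors $d_{jk}$ are positive constants, so we may work with the $u_{jk}$.

\section{Large Scale Fading Decoding}

The symbol of user $(k,l)$ is estimated as follows.

\noindent{\bf LSFD}
\begin{enumerate}
\item From the large scale fading coefficients and the powers, the controller
chooses a nonzero vector $\av\in\mathbb C^L$ for this user.
\item It collects the outputs
$\tilde\sv_k=(\tilde s_{1k},\ldots,\tilde s_{Lk})^T$.
\item It forms $\hat s_{kl}=\av^\herm\tilde\sv_k$.
\end{enumerate}
Equivalently, $\hat s_{kl}=\hat\av^\herm\uv_k$, where
$\uv_k=(u_{1k},\ldots,u_{Lk})^T$, $\hat\av=\Dm_k\av$ and
$\Dm_k=\diag(d_{1k},\ldots,d_{Lk})$. This $\hat\av$ is the one in \cite{aam},
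except for an immaterial factor $M$ in the MF case.

As in \cite{aam}, the useful signal is $s_{kl}$ times its average gain, and
everything else counts as interference and noise:
\begin{equation}\label{eq:def}
\SINR_{kl}=\frac{|\mu|^2}{\EE|\hat s_{kl}-\mu s_{kl}|^2},
\qquad \mu=\EE[\hat s_{kl}s_{kl}^*].
\end{equation}

\begin{rem}
For Gaussian symbols the rate $\log(1+\SINR_{kl})$ is achievable, by the usual
argument \cite{medard}, \cite{hh}. The best estimate of $s_{kl}$ by a multiple
of $\hat s_{kl}$ has mean square error $1/(1+\SINR_{kl})$. Hence
$h(s_{kl}|\hat s_{kl})\le\log\big(\pi e/(1+\SINR_{kl})\big)$, and so
$I(s_{kl};\hat s_{kl})\ge\log(1+\SINR_{kl})$. The channel estimates are
independent of $s_{kl}$, so conditioning on them cannot decrease this mutual
information.
\end{rem}

We now fix all the symbols $\sv=(s_{mn})$, and write $\EE_{\sv}$ and
$\Var_{\sv}$ for the conditional mean and variance. Given $\sv$, the vectors
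(\ref{eq:obs}) are linear combinations of independent Gaussian vectors with
i.i.d.\ entries. Therefore different antennas, at the same BS or at different
ones, receive independent samples. At each antenna of BS $j$, the samples
$(r_1,\ldots,r_K,y)$ form a circularly symmetric Gaussian vector. Its entries
$r_m$ are independent with variances $\rho_{jm}$, and
\begin{equation}\label{eq:cov}
\begin{split}
c_{jm}&:=\EE_{\sv}[r_m^*y]=\sum_n\beta_{jmn}\sqrt{p_{mn}q_{mn}}\,s_{mn},\\
\sigma_j&:=\EE_{\sv}|y|^2=1+\sum_{m,n}\beta_{jmn}q_{mn}|s_{mn}|^2 .
\end{split}
\end{equation}
In the next two subsections we show that each receiver is an unbiased
estimator of the covariance $c_{jk}$, and we find the constant $\lambda_{jk}$
in
\begin{equation}\label{eq:key}
\EE_{\sv}u_{jk}=c_{jk},\qquad \EE\big[\Var_{\sv}u_{jk}\big]=\lambda_{jk}/M .
\end{equation}

\subsection{Matched Filtering as a Sample Covariance}

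By (\ref{eq:mf}), $u_{jk}$ is the average of $M$ conditionally independent
copies of $r_k^*y$. This product has mean $c_{jk}$ and variance
$\rho_{jk}\sigma_j$. Indeed, write $y=(c_{jk}/\rho_{jk})r_k+w$ with $w$
independent of $r_k$. Since $\EE|r_k|^4=2\rho_{jk}^2$, we get
\[
\EE_{\sv}|r_k^*y|^2
=2|c_{jk}|^2+\rho_{jk}\big(\sigma_j-|c_{jk}|^2/\rho_{jk}\big)
=|c_{jk}|^2+\rho_{jk}\sigma_j .
\]
Thus (\ref{eq:key}) holds with
\begin{equation}\label{eq:lmf}
\lambda_{jk}=\rho_{jk}\,\EE\sigma_j
=\rho_{jk}\Big(1+\sum_{m,n}\beta_{jmn}q_{mn}\Big).
\end{equation}

\subsection{Zero-Forcing as a Regression}

This time we regress on all $K$ pilot samples. Given $\sv$,
\[
\yv_j=\sum_m\frac{c_{jm}}{\rho_{jm}}\rv_{jm}+\wv,\qquad
\wv\sim\CN(\zerov,\tau_j\Id_M),\qquad
\tau_j=\sigma_j-\sum_m\frac{|c_{jm}|^2}{\rho_{jm}},
\]
where $\wv$ is uncorrelated with $\Rm_j$ and hence independent of it. By
(\ref{eq:zf}),
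\[
u_{jk}=c_{jk}+\rho_{jk}\vv^\herm\wv,
\]
where $\vv$ is column $k$ of $\Rm_j(\Rm_j^\herm\Rm_j)^{-1}$. So $u_{jk}$ has
conditional mean $c_{jk}$ and conditional variance
$\rho_{jk}^2\tau_j\,\EE\|\vv\|^2$.

Let $\Pm$ project onto the orthogonal complement of the $K-1$ vectors
$\rv_{jm}$, $m\ne k$. Then $\vv=\Pm\rv_{jk}/\|\Pm\rv_{jk}\|^2$. Almost surely
$\Pm$ has rank $M-K+1$, and it is independent of $\rv_{jk}$. Hence
$\|\Pm\rv_{jk}\|^2/\rho_{jk}$ has density $x^{M-K}e^{-x}/(M-K)!$ on $x>0$, and
its reciprocal has mean $1/(M-K)$. This gives
$\rho_{jk}\EE\|\vv\|^2=1/(M-K)$. Thus (\ref{eq:key}) holds with
\begin{equation}\label{eq:lzf}
\lambda_{jk}=\frac{M\rho_{jk}}{M-K}\,\EE\tau_j
=\frac{M\rho_{jk}}{M-K}\Big(1+\sum_{m,n}
\Big[\beta_{jmn}-\frac{\beta_{jmn}^2p_{mn}}{\rho_{jm}}\Big]q_{mn}\Big).
\end{equation}
The square brackets are positive, because $\beta_{jmn}p_{mn}<\rho_{jm}$.

\subsection{Optimal LSFD}

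Let $\betav_{kn}=(\beta_{1kn},\ldots,\beta_{Lkn})^T$ and
$\Lambdam_k=\diag(\lambda_{1k},\ldots,\lambda_{Lk})$, with $\lambda_{jk}$ from
(\ref{eq:lmf}) for MF and from (\ref{eq:lzf}) for ZF. Define the positive
definite matrix
\begin{equation}\label{eq:C}
\Cm_{kl}=\Lambdam_k+M\sum_{n\ne l}p_{kn}q_{kn}\betav_{kn}\betav_{kn}^\herm .
\end{equation}

\begin{thm}\label{thm:main}
For MF with any $M\ge1$, and for ZF with any $M>K$, every $\hat\av\ne\zerov$
gives
\begin{equation}\label{eq:sinr}
\SINR_{kl}=Mp_{kl}q_{kl}\,
\frac{|\hat\av^\herm\betav_{kl}|^2}{\hat\av^\herm\Cm_{kl}\hat\av}.
\end{equation}
The optimal coefficients and the optimal SINR are
\begin{equation}\label{eq:opt}
\hat\av_{\rm opt}=\Cm_{kl}^{-1}\betav_{kl},\qquad
\SINR_{kl,\rm opt}=Mp_{kl}q_{kl}\,\betav_{kl}^\herm\Cm_{kl}^{-1}\betav_{kl}.
\end{equation}
\end{thm}

\begin{IEEEproof}
Put $\nu_{jk}=u_{jk}-c_{jk}$. Given $\sv$, the variables
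$\nu_{1k},\ldots,\nu_{Lk}$ have mean zero by (\ref{eq:key}), and they are
independent because they come from different BSs. So (\ref{eq:cov}) and
(\ref{eq:key}) give
\begin{equation}\label{eq:lin}
\uv_k=\sum_n\sqrt{p_{kn}q_{kn}}\,\betav_{kn}s_{kn}+\nuv_k,\qquad
\EE_{\sv}\nuv_k=\zerov,\qquad \EE[\nuv_k\nuv_k^\herm]=\Lambdam_k/M .
\end{equation}
In particular, $\nuv_k$ is uncorrelated with every symbol. Thus $\uv_k$ is
$\sqrt{p_{kl}q_{kl}}\,\betav_{kl}s_{kl}$ plus a vector that is uncorrelated
with $s_{kl}$ and has covariance $\Cm_{kl}/M$. Substitution in (\ref{eq:def})
gives (\ref{eq:sinr}). The Cauchy--Schwarz inequality
\[
|\hat\av^\herm\betav_{kl}|^2\le
(\hat\av^\herm\Cm_{kl}\hat\av)\,(\betav_{kl}^\herm\Cm_{kl}^{-1}\betav_{kl})
\]
is an equality at $\hat\av=\Cm_{kl}^{-1}\betav_{kl}$, which gives
(\ref{eq:opt}).
\end{IEEEproof}

Each user has its own vector $\hat\av$, so all users attain (\ref{eq:opt})
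simultaneously.

\section{Decentralized LSFD}

Suppose now that the users of cell $l$ are decoded only from the outputs of a
nonempty set $\Omega^{(l)}$ of BSs, for instance BS $l$ and its neighbors. A
superscript $(l)$ on a vector or a matrix means that only the rows and columns
in $\Omega^{(l)}$ are kept. Users of all $L$ cells still interfere.

\subsection{Optimal Decentralized Coefficients}

It is proposed in \cite{aam} to use the coefficients
\[
\av_{kl}^{\rm MMSE}=
\EE\big[\tilde\sv_k^{(l)}\tilde\sv_k^{(l)\herm}\big]^{-1}\,
\EE\big[\tilde\sv_k^{(l)}s_{kl}^*\big],
\]
since the matrix here can be measured without knowing the powers of remote
users.

\begin{thm}\label{thm:dec}
For both receivers, Theorem~\ref{thm:main} holds for decentralized LSFD with
$\betav_{kl}^{(l)}$ and $\Cm_{kl}^{(l)}$ in place of $\betav_{kl}$ and
$\Cm_{kl}$. If $q_{kl}>0$, then $\av_{kl}^{\rm MMSE}$ is a positive multiple of
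$(\Dm_k^{(l)})^{-1}(\Cm_{kl}^{(l)})^{-1}\betav_{kl}^{(l)}$. It therefore
attains the optimal value
\begin{equation}\label{eq:dec}
S_{kl}=Mp_{kl}q_{kl}\,
\betav_{kl}^{(l)\herm}(\Cm_{kl}^{(l)})^{-1}\betav_{kl}^{(l)} .
\end{equation}
\end{thm}

\begin{IEEEproof}
For the first claim, keep only the rows of (\ref{eq:lin}) that lie in
$\Omega^{(l)}$. For the second, we drop the indices. By (\ref{eq:lin}) and
$\tilde\sv=\Dm\uv$,
\[
\EE[\tilde\sv\tilde\sv^\herm]=\tfrac1M\Dm(\Cm+Mpq\,\betav\betav^\herm)\Dm,
\qquad
\EE[\tilde\sv s^*]=\sqrt{pq}\,\Dm\betav .
\]
Since $(\Cm+Mpq\,\betav\betav^\herm)\Cm^{-1}\betav=(1+S)\betav$, we obtain
$\av^{\rm MMSE}=\frac{M\sqrt{pq}}{1+S}\Dm^{-1}\Cm^{-1}\betav$.
\end{IEEEproof}

\subsection{Transmit Power Optimization}

Fix the training powers, a target $\gamma>0$ and a power limit $Q>0$. Regard
$\Cm_{kl}$ and $S_{kl}$ as functions of the data powers $\qv=(q_{kl})$. The
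problem is
\begin{equation}\label{eq:prob}
\min\sum_{k,l}q_{kl}\quad\text{subject to}\quad
\zerov\le\qv\le Q\onev\ \text{ and }\ S_{kl}(\qv)\ge\gamma\ \text{ for all }k,l.
\end{equation}
The algorithm of \cite{aam} starts from any $\qv^{(0)}>\zerov$ and repeats two
steps. As in the analysis there, all measurements are taken to be exact.

\noindent{\bf Decentralized Power Control}
\begin{enumerate}
\item At the current powers $\qv^{(t)}$, BS $l$ decodes with
$\av_{kl}^{\rm MMSE}$ and reports to user $(k,l)$ its SINR. By
Theorem~\ref{thm:dec}, this SINR is $S_{kl}(\qv^{(t)})$.
\item With $J_{kl}(\qv)=q_{kl}/S_{kl}(\qv)$, the user sets
\begin{equation}\label{eq:rule}
q_{kl}^{(t+1)}=
\begin{cases}
\gamma J_{kl}(\qv^{(t)}), & \gamma J_{kl}(\qv^{(t)})\le Q,\\
Q^2/\big(\gamma J_{kl}(\qv^{(t)})\big), & \text{otherwise.}
\end{cases}
\end{equation}
\end{enumerate}
The matrices $\Cm_{kl}^{(l)}(\zerov)$ are positive definite, so we can choose
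$B\ge1$ with $\Cm_{kl}^{(l)}(Q\onev)\preceq B\,\Cm_{kl}^{(l)}(\zerov)$ for all
$k,l$. Put $\kappa=1-1/B<1$.

\begin{thm}\label{thm:power}
For both receivers and every $\gamma>0$, the powers converge to a vector
$\qv^\star>\zerov$ that does not depend on $\qv^{(0)}$, and
\[
\|\log\qv^{(t+1)}-\log\qv^\star\|_\infty
\le\kappa^{t}\,\|\log\qv^{(1)}-\log\qv^\star\|_\infty ,\qquad t\ge1.
\]
If (\ref{eq:prob}) is feasible, then $\qv^\star$ is its unique solution and
$S_{kl}(\qv^\star)=\gamma$ for all $k,l$.
\end{thm}

\begin{IEEEproof}
The proof is in the Appendix.
\end{IEEEproof}

Taking every $\Omega^{(l)}$ to be the set of all BSs gives the same statement
for centralized LSFD.

\section{Conclusion}

Given the data symbols, matched filtering and zero-forcing are two unbiased
estimators of one covariance between pilot and data samples, and different BSs
make independent errors. The first stage of LSFD therefore reduces exactly to
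the linear model (\ref{eq:lin}), whose noise has a diagonal covariance matrix.
The SINR formulas and the optimal centralized and decentralized coefficients
of \cite{aam} are read off from this model. The same formulas show that the
power control algorithm is a contraction when powers are measured on a
logarithmic scale.

\section*{Appendix: Proof of Theorem \ref{thm:power}}

By Theorem~\ref{thm:dec}, $J_{kl}(\qv)$ is the minimum of the functions
\[
f(\qv)=\frac{\hat\av^\herm\Cm_{kl}^{(l)}(\qv)\,\hat\av}{Mp_{kl}}
\]
over all $\hat\av$ with $\hat\av^\herm\betav_{kl}^{(l)}=1$. By
(\ref{eq:lmf})--(\ref{eq:C}), each $f$ is affine in $\qv$, with nonnegative
coefficients and $f(\zerov)>0$. In particular, $J_{kl}$ is positive and
nondecreasing.

Put $\xv=\log\qv$ and $\mathcal X=\{\xv:\xv\le(\log Q)\onev\}$, a closed convex
set. On $\mathcal X$ we have $f(\qv)\le f(Q\onev)\le Bf(\zerov)$. So the
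partial derivatives of $\log f(e^{\xv})$ are nonnegative, and their sum is
\[
\frac{f(\qv)-f(\zerov)}{f(\qv)}\le\kappa .
\]
Hence each $\log f(e^{\xv})$ is $\kappa$-Lipschitz on $\mathcal X$ in the
maximum norm, and so is their minimum $\log J_{kl}(e^{\xv})$. Both cases of
(\ref{eq:rule}) are expressed by
\[
x_{kl}\ \longleftarrow\ \log Q-\big|\log J_{kl}(e^{\xv})+\log(\gamma/Q)\big| .
\]
This map takes all its values in $\mathcal X$, and on $\mathcal X$ it is a
$\kappa$-contraction. By Banach's theorem, a contraction of a nonempty
complete metric space has a unique fixed point, which attracts every orbit.
This gives $\qv^\star$ and the stated bound.

Finally, let $\bar\qv$ be any feasible point of (\ref{eq:prob}). With
$\Jv=(J_{kl})$, this means $\zerov<\gamma\Jv(\bar\qv)\le\bar\qv\le Q\onev$. If
$\zerov<\qv\le\bar\qv$, then $\gamma\Jv(\qv)\le\bar\qv\le Q\onev$. So the first
case of (\ref{eq:rule}) applies to every user, and the next iterate
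$\gamma\Jv(\qv)$ is again at most $\bar\qv$. Starting the iteration at
$\bar\qv$ shows that $\qv^\star\le\bar\qv$. The first case then applies at
$\qv^\star$, so $\qv^\star=\gamma\Jv(\qv^\star)$, that is,
$S_{kl}(\qv^\star)=\gamma$ for all $k,l$. Thus $\qv^\star$ is feasible and lies
below every feasible point, so it is the unique solution of (\ref{eq:prob}).
\hfill$\blacksquare$

\end{document}
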